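\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\P}[1]{\mathbb P\left[#1\right]}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}

\title{A $\big(1+\frac{5}{3(k-1)}\big)$-Approximation Algorithm for the\\ Minimum $k$-Edge Connected Multi-Subgraph Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
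\maketitle

\begin{abstract}
For every $k\ge 11$ and arbitrary nonnegative edge costs, we round the cut LP of the minimum $k$-edge connected spanning multi-subgraph problem, $k$-ECSM, to within an expected factor of $1+\frac{5}{3(k-1)}$. The best earlier factors were $1+\frac2k$ for even $k$ and $1+\frac3k$ for odd $k$.
\end{abstract}

\section{Introduction}

The input to $k$-ECSM is a connected undirected graph $G=(V,E)$ on $n$ vertices, costs $c:E\to\mathbb R_{\ge0}$ and an integer $k$. We may buy any number of copies of each edge, and the goal is to buy a $k$-edge connected spanning multigraph as cheaply as possible.

Frederickson and J\'aJ\'a \cite{FJ82} obtained the factor $3/2$ for even $k$ and $3/2+O(1/k)$ for odd $k$. Pritchard \cite{Pri11} conjectured that $1+O(1/k)$ is achievable, as it is for unit costs \cite{GGTW09}. Karlin, Klein, Oveis Gharan and Zhang \cite{KKOZ22} proved the bound $1+5.06/\sqrt k$ by sampling spanning trees and repairing the cuts that come out short. Hershkowitz, Klein and Zenklusen \cite{HKZ24} then settled Pritchard's conjecture with the factor $1+10/k$, and showed that $1+\Omega(1/k)$ is NP-hard. The constant was lowered to $4$ by Nutov and Cohen \cite{NC25}. The best known factors are $1+2/k$ for even $k$ and $1+3/k$ for odd $k$, due to Kumar and Swamy \cite{KS25} and found independently by Nutov \cite{Nut25}. The natural target is the following.

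\begin{conjecture}\label{conj}
The cut LP of $k$-ECSM can be rounded to within a factor of $1+1/k$.
\end{conjecture}

This would follow from the conjecture that a fractionally $k$-edge connected graph is a convex combination of $(k-1)$-edge connected graphs, which Fu, Klein and Koh \cite{FKK26} recently proved for $k=3$. We do not prove Conjecture~\ref{conj}, but we bring the constant below $2$ for both parities of $k$.

\begin{theorem}[Main]\label{thm:main}
For $k\ge 11$, weighted $k$-ECSM has a randomized polynomial time algorithm that always returns a feasible solution, of expected cost at most $1+\frac{5}{3(k-1)}$ times the optimum.
\end{theorem}

This improves on \cite{KS25,Nut25} for every $k\ge11$. We compare the cost with the cut LP, in which $\delta(S)$ is the set of edges leaving $S$:
\begin{equation}\label{lp}
\min\big\{c(x)\ :\ x(\delta(S))\ge k\ \ \forall\,\emptyset\ne S\subsetneq V,\ \ x\ge0\big\}.
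\end{equation}

\begin{corollary}
For $k\ge11$, LP \eqref{lp} has integrality gap at most $1+\frac5{3(k-1)}$.
\end{corollary}

Both statements follow from a rounding theorem that loses one unit of connectivity.

\begin{theorem}\label{thm:round}
Let $K\ge12$ be even and let $x\ge0$ have value at least $K$ on every cut. In polynomial time one can sample a $(K-1)$-edge connected spanning multi-subgraph of expected cost at most $\big(1+\frac{2}{3(K-2)}\big)c(x)$.
\end{theorem}

\subsection{Proof Overview}

\paragraph{The walk.} We move $x$ by a random walk that preserves expectations and keeps a laminar family of cuts at value exactly $K$. This is a standard way to randomize iterative rounding; see \cite{Ban19}. A cut needs no protection once it has $K-1$ integral edges. Kumar and Swamy use this dropping rule in their $(3/2,k-1)$ bicriteria algorithm. They show, by Jain's counting argument \cite{Jai01}, that it can only stall at a set with $K-2$ integral edges and three fractional edges of total value $2$. We call such a set a \emph{triple}. They round up one of the three edges, which may be expensive. We instead give up the constraint of a suitable triple. All three edges then vanish with probability at most $1/3$, and in that case we repair the cut at the end with a cheap edge. A spanning tree costs about $2c(x)/K$, so the aim is to pay for one third of a tree.

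\paragraph{Key idea.} The difficulty is that one tree edge may have to insure many triples. For example, on a path whose links consist of $K/2$ parallel edges, the failure of a single triple can leave one short cut through every link. We show that the total risk to a link is still $1/3$. Typically the link lies in two cuts whose values add up to $2K$, one of which is the triple. When the triple rises to $K+1$, the other cut falls to $K-1$, and then no cut through that link can fail again. Lemma~\ref{lem:bundle} turns this into a potential function.

\paragraph{Main algorithm.} We refine the counting argument to find a triple in one of eight local configurations. As in \cite{HKZ24}, we merge sets that are $K/2$-edge connected inside. A merged set with at most $K+1$ outgoing edges behaves like a vertex. One with $K+2$ may not, and we replace it by a short path. The repairs are charged to one spanning tree per merge.

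\section{Preliminaries}

\subsection{Basic Notation}

Fix an even $K\ge12$ and a root vertex. We name each cut by its side that avoids the root. Replace each edge $e$ by $\lfloor x_e\rfloor$ \emph{fixed} copies of value $1$ and at most one \emph{fractional} copy with value in $(0,1)$. During the algorithm, a fractional edge is fixed when its value reaches $1$ and deleted when it reaches $0$. It may also be \emph{reserved}: it then counts as having value $0$, and is decided at the end. We write $z_e\in\{0,1\}$ for the final value of $e$. An \emph{end} is an endpoint of a fractional edge, counted with multiplicity.

For a vertex set $S$, let $J(S)$ be the set of fractional edges in $\delta(S)$, and put
\[
r(S)=K-|\{\text{fixed edges in }\delta(S)\}|,\qquad d(S)=x(\delta(S)),\qquad m(S)=K-r(S)+|J(S)|,
\]
and $z(S)=z(\delta(S))$. We call $S$ \emph{safe} if $r(S)\le1$, \emph{tight} if $d(S)=K$, \emph{valid} if it is safe or $d(S)\ge K$, and \emph{deficient} if $z(S)\le K-2$. The following facts are used without comment. A valid set has $d\ge K-1$, and it has $d\ge K$ if $x(J)$ is a positive integer. A valid unsafe set has $r\le x(J)$, and so $|J|\ge3$. Finally,
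\begin{equation}\label{eq:super}
r(X)+r(Y)\le\min\{r(X\cap Y)+r(X\cup Y),\ r(X\sm Y)+r(Y\sm X)\}.
\end{equation}
Probabilities are conditional on the current state of the algorithm. A set is \emph{harmless} if it is deficient with probability $0$.

\subsection{Splits and Bundles}

A \emph{split} of $Q$ is a partition $\{N,N'\}$ of $Q$ into two nonempty \emph{sides}. The \emph{boundary} of a side $N$ is $\delta(N)\cap\delta(Q)$, including reserved edges. The \emph{width} of the split is the number of fixed edges between its sides, which equals
\begin{equation}\label{eq:width}
K/2+\big(r(Q)-r(N)-r(N')\big)/2 .
\end{equation}
Two splits \emph{cross} if all four intersections of their sides, the \emph{corners}, are nonempty. A set $X$ \emph{splits} $Q$ if $\{Q\cap X,Q\sm X\}$ is a split, and we say that $X$ \emph{induces} this split. If also $X\not\subseteq Q$, then $X$ \emph{straddles} $Q$.

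A \emph{bundle} is a set of $K/2$ fixed edges. If $\delta(X)$ and $\delta(Y)$ share a bundle, then
\begin{equation}\label{eq:sd}
r(X\sd Y)\ge r(X)+r(Y),\qquad d(X\sd Y)\le d(X)+d(Y)-K-2x(J(X)\cap J(Y)).
\end{equation}

\begin{definition}
A set $Q$ is \emph{solid} if no fractional edge has both endpoints in $Q$ and every split of $Q$ has width at least $K/2$. A \emph{seam} is a split of width exactly $K/2$; we identify it with its bundle. A split is \emph{narrow} if its width is at most $K/2+1$ and each side has exactly $K/2+1$ boundary edges. An unsafe set $X\subseteq Q$ is \emph{exposed} in $Q$ if $m(X)<m(Q)$.
\end{definition}

A set that splits two disjoint solid sets is safe. We say that $X$ \emph{dominates} $Y$ if $\delta(X)$ has at least the value of $\delta(Y)$ for every assignment of values in $[0,1]$ to the edges that are not fixed.

\begin{lemma}[Solid Sets]\label{lem:solid}
Let $Q$ be solid.
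\begin{enumerate}[(a),itemsep=0pt]
\item An unsafe $X\subseteq Q$ that is not exposed never becomes exposed. It has $r(X)\le r(Q)$ and $d(X)\ge d(Q)$. If $\delta(Q)$ has no reserved edge, then $z(X)\ge z(Q)$.
\item If $P$ is a seam, every $X\subseteq Q$ with $P\subseteq\delta(X)$ and $r(X)\ge1$ is a side of $P$.
\item If $X$ straddles $Q$, then $r(X)\le\big(r(X\sm Q)+r(X\cup Q)-r(Q)\big)/2$.
\item Suppose $|\delta(Q)|\le K+2$ and $X$ straddles $Q$ in a split that is not narrow. Then $X$ dominates some $X^*\in\{X\sm Q,X\cup Q\}$. Moreover $z(X)>z(X^*)$ unless the $z$-value between the two sides is exactly $K/2$, and $r(X)=r(X^*)$ implies $J(X)=J(X^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $J(X)\subseteq J(Q)$. So the value of $\delta(X)$ minus that of $\delta(Q)$ is smallest when all fractional edges equal $1$, and there it is $m(X)-m(Q)\ge0$.

For (b), let $N,N'$ be the sides. If $X$ is neither, then $\{X\sd N,X\sd N'\}$ is a split. Its width is less than $K/2$ by \eqref{eq:width} and \eqref{eq:sd}.

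For (c), count $K/2$ fixed edges inside $Q$ and the fixed edges from $X\sm Q$ to the complement of $X\cup Q$.

For (d), either a side has at most $K/2$ boundary edges, or both have $K/2+1$ and the width is at least $K/2+2$. Move the side with the smaller boundary across the cut. This removes the edges between the sides and adds only boundary edges of that side. If $r$ does not change, all of those boundary edges are fixed and all are added.
\end{proof}

\subsection{Trees, Joins and Small Cuts}

\begin{fact}[see \cite{Sch03}]\label{fact:poly}
Let $y\ge0$. If every partition of the vertices into $p$ parts has $y$-value at least $p-1$ between the parts, then some spanning tree costs at most $c(y)$. If every cut has $y$-value at least $1$ and $|O|$ is even, then some $O$-join costs at most $c(y)$. A cheapest $O$-join can be found in polynomial time.
\end{fact}

\begin{fact}[\cite{NNI97}]\label{fact:cuts}
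In a connected graph with positive weights, the cuts of value at most a fixed constant times the minimum can be listed in polynomial time.
\end{fact}

\section{The Algorithm and the Connectivity of its Output}

The algorithm works in a graph $H$, initially $G$. It keeps a partition of the non-root vertices into \emph{blocks}, and a laminar family $\cL$ of tight sets, each a union of blocks. Some members of $\cL$ that are not blocks are marked as \emph{sealed}. A \emph{triple} is a block in $\cL$ with $|J|=3$ and $r=2$.

Let $U$ be $V(H)$ or a member of $\cL$ that is not a block. Its \emph{children} are the maximal members of $\cL$ properly inside it. Its \emph{pieces} are its children and those of its blocks that lie in no child. A \emph{union} of $U$ is a nonempty union of pieces. We maintain three invariants.
\begin{enumerate}[label=(I\arabic*),itemsep=0pt]
\item If $U$ is $V(H)$ or is unsealed, all its unions are valid.
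\item If $U\in\cL$ is unsealed and $J(U)=\emptyset$, every split of $U$ into unions has $x$-value at least $K/2$ between its sides.
\item Every block is solid, and its exposed subsets have $r=2$ and $|J|\le3$. A block with at least two vertices and $|J|\ge4$ belongs to $\cL$.
\end{enumerate}
Every block will be valid or a former triple. So (I3) and Lemma~\ref{lem:solid}(a) give:
\begin{equation}\label{eq:small}
\text{all subsets of a block with $|J|\le3$ have $r\le2$.}
\end{equation}
If such a block has at least two vertices, it also has $|\delta|\le K+2$. Indeed, either it was tight when $|J|\le3$ first held, or it was created by the step Open below with $|\delta|=K+1$.

\begin{algorithm}[ht]
\caption{Rounding for Theorem~\ref{thm:round}}\label{alg}
\begin{algorithmic}[1]
\State Start with singleton blocks and $\cL=\emptyset$.
\While{one of the steps Open, Merge, Release, Walk, Seal applies}
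\State Perform the first one in this list that applies.
\EndWhile
\State Decide the reserved edges. This determines $z$.
\State Compute the set $F$ of repair edges.
\State \Return the edges of $G$ with $z_e=1$, together with $F$.
\end{algorithmic}
\end{algorithm}

\subsection{The Steps}

\paragraph{Release.} Remove from $\cL$ a safe block with $|J|\le3$.

\paragraph{Open.} Let $Q\notin\cL$ be a block with a narrow split. When it was released, it had $r(Q)=1$ and three fractional edges of total value $1$. Two splits of $Q$ of width at most $K/2+1$ cannot cross. Otherwise, counting the fixed edges leaving the corners at that time and using \eqref{eq:small} gives $4(K-2)\le K-1+4(K/2+1)$, which is false for $K\ge12$.

So all narrow splits divide $\delta(Q)$ into the same halves $L$ and $R$. Name them so that $x(L)\le K/2$ at the release. For the same reason, if a side of a seam has exactly $K/2$ boundary edges, they all lie in $L$ or all lie in $R$, and each half contains at most one such edge set.

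The block \emph{waits} as long as $L$ has three fractional edges of total value less than $2$. If $Q$ has a narrow split and does not wait, we replace it by a path $u,v,u'$ whose two links are new bundles of cost $0$. We attach $L$ to $u$ and $R$ to $u'$. If $L$ contains a set of $K/2$ edges as above, we move these edges to a new vertex joined to $u$ by another such bundle. We do the same for $R$ and $u'$. The two sides of the link $vu'$ become blocks $Q_1\ni v$ and $Q_2\ni u'$. The edges inside $Q$ leave $H$ but remain in the solution.

The walk below stops when a wait ends, so $x(L)\le K/2$ and $d(Q)\ge K$ whenever $Q$ is opened. Each narrow split, and each seam with at least $K/2$ boundary edges on both sides, has a \emph{copy}: the link inside $Q_1$ or $Q_2$ that divides $\delta(Q)$ in the same way.

\paragraph{Walk.} This step applies if some nonzero vector $\xi$ on the fractional edges has $\xi(J(S))=0$ for all $S\in\cL$. Let $\lambda_+$ and $\lambda_-$ be the longest steps along $\xi$ and $-\xi$ under the following constraints: all values stay in $[0,1]$, the currently unsafe unions in (I1) keep $d\ge K$, the current inequalities of (I2) hold, and the fractional edges of each waiting block have total value at most $2$.

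If $\lambda_+,\lambda_->0$, move to $x+\lambda_+\xi$ or $x-\lambda_-\xi$, with the probabilities that keep the mean at $x$. Otherwise a constraint from (I1) or (I2) is in the way. In the first case add that tight union to $\cL$. In the second case the sides satisfy $d(N)+d(N')=2K$. Both terms are at least $K-1$, and their difference is an even integer because $J(U)=\emptyset$. So both sides are tight. If one of them is unsafe or contains at least four ends, add it to $\cL$. If not, the fractional edges in $U$ are those of $J(N)$, they have total value $1$, and $U$ has no children, since Merge and Release do not apply. Then fix one of these edges, each with probability equal to its value, and delete the others.

\paragraph{Seal.} This step applies if a fractional edge remains and no other step applies. Take a set $U$ from the next lemma. If a proper union of $U$ is tight and properly contains a child, add that union to $\cL$. Otherwise seal $U$.

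In the lemma, $W$ is the union of the pieces of $U$ that are not children. An \emph{inner} edge is a fractional edge between two pieces. We use the same letter for an edge and its value.

\begin{lemma}[Where the Walk Stops]\label{lem:types}
When Seal applies, some unsealed $U\in\cL$ has one of the following types. In types 1--7 all children are triples.
\begin{enumerate}[1.,itemsep=0pt]
\item One child $A$, two ends in $W$, no inner edge. Here $|J(U)|=5$ and $r(U)=3$.
\item One child $A$, two ends in $W$, one inner edge, from $A$ to $W$. Here $|J(U)|=3$ and $r(U)=2$.
\item Children $A,B$, one end in $W$, inner edges $h$ from $A$ to $B$ and $e=2-2h$ from $B$ to $W$. Here $|J(U)|=3$ and $r(U)=2$.
\item Children $A,B$, one end in $W$, one inner edge $h$, from $A$ to $B$. Here $|J(U)|=5$ and $r(U)\in\{3,4\}$.
\item Children $A,B,C$, no end in $W$, one inner edge $h=1/2$, from $A$ to $B$. Here $|J(U)|=7$ and $r(U)=5$.
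\item Children $A,B,C$, no end in $W$, inner edges $h_1$ from $A$ to $B$ and $h_2$ from $B$ to $C$, with $h_1+h_2=3/2$. Here $|J(U)|=5$ and $r(U)=3$.
\item Children $A,B,C$, no end in $W$, and a triangle of inner edges of total value $2$ or $5/2$. Here $|J(U)|=3$, and $r(U)$ is $2$ or $1$ respectively.
\item Two children, a triple $A$ and any set $B$, and no end in $W$. Here $J(A)=\{h,a,a'\}$ with $h=1/2$. One of the groups $\{h\}$ and $\{a,a'\}$ goes to $B$ and the other leaves $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The indicator vectors of the sets $J(S)$, $S\in\cL$, span the space of fractional edges. So for every $U$, no fractional edge joins two pieces that are not children. Also, no two fractional edges join the same two triples.

Call $U\in\cL$ \emph{dependent} if its vector is spanned by those of its children. Give $U$ one unit of weight for each end in $U$ outside its children, one for each child that is a triple, and two for each other child. A block has no children and has weight $|J|$. Since Merge and Release do not apply, all weights are at least $2$.

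Suppose every member that is neither a triple nor dependent has weight at least $4$. Consider the number of ends in $U$ minus twice the number of non-dependent members contained in $U$. By induction this is $1$ for a triple and at least $2$ otherwise. Then there are more fractional edges than non-dependent members, a contradiction.

So some $U$ of weight at most $3$ is neither a triple nor dependent. It has a child, since Merge and Release do not apply. It cannot have exactly one child and one further end, since both sets are tight. It is not sealed: by the rules below, an unmerged set of type 5 has weight at least $4$, and one of type 8 has a single child, which is not a triple.

What remains is one triple and two ends, two triples and one end, three triples, or a triple and one other child. List the possible inner edges in each case, using that $x(J(U))$ is an integer and that $U$ is not dependent. The four cases give types 1--2, 3--4, 5--7 and 8.
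\end{proof}

At the sealing, no proper union that properly contains a child is tight. This has the following consequence, which stays true until $U$ is merged.
\begin{equation}\label{eq:N}
\parbox{0.88\textwidth}{Let $S$ be $U$ or a child at the sealing, and let $N$ be a union that is neither $U$ nor a child. If $J(N)=J(S)$ at the sealing, then $r(N)\le r(S)-1$ and $z(N)\ge z(S)+1$.}
\end{equation}
On sealing a set of type 8, we remove $A$ from $\cL$. Since $B$ and $U$ stay tight, $a+a'=1+h$ holds until the merge. On sealing type 5, we remove $A$ and $B$ from $\cL$. We continue to call these sets the triples of $U$.

In types 4 and 5 we also reserve $h$. Let $D$ consist of the other four fractional edges of $A$ and $B$. While $U$ is tight we have $x(D)\ge2$. Consider the first time that $x(D)=2$ or an edge of $D$ is fixed. This happens at the latest when $|J(U)|\le3$. Put $y=2-x(D)/2$ at that time. If $y=1$, set $z_h=1$. Otherwise one triple, say $B$, has gained a fixed edge. The larger of the two edges of $D$ at $A$, call it $a$, has $1-x_a\le y$. We set $z_h=1$ if $z_a=0$. If $z_a=1$, we set $z_h=1$ with probability $(y-1+x_a)/x_a$. Thus $z_h=1$ with probability $y$, and
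\begin{equation}\label{eq:guard}
\text{in types 4 and 5, each of $A,B$ gets at least one of its three edges.}
\end{equation}

\paragraph{Merge.} This step applies to a member $U\in\cL$ that is not a block and whose pieces are all blocks, in the following cases:
\begin{itemize}[itemsep=0pt]
\item $U$ is unsealed, has no inner edge, and $|J(U)|\le3$ (we call this type 0);
\item $U$ is sealed of type 1, 2, 3, 4, 6 or 7;
\item $U$ is sealed of type 5, and $C$ is safe or $|J(U)|\le5$;
\item $U$ is sealed of type 8, and $|J(B)|\le3$.
\end{itemize}
In each case all pieces have $|J|\le3$, and the inner edges satisfy $\sum_e(1-x_e)\le1$. We \emph{round} the inner edges: delete at most one of them, choosing $e$ with probability $1-x_e$, and fix the rest. Then we remove the children from $\cL$ and make $U$ a block.

\paragraph{Repair.} For a merged set $U$, let $E_U$ be the set of edges between its pieces just before it was sealed (for type 0, merged). The \emph{price} of a split of $U$ into unions is the cost of a cheapest edge of $E_U$ between its sides. For every deficient set $X$ of $G$, take the first merged set $U$ that $X$ splits. Put the edge that gives the price of the induced split into $F$, once for each split.

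\subsection{Structure of a Merge}

Call a merge \emph{loose} if it has type 4, or if it has type 5 and $C$ is safe.

\begin{lemma}[Unions at a Merge]\label{lem:unions}
When $U$ is merged, the following hold.
\begin{enumerate}[(i),itemsep=0pt]
\item After rounding, every split into unions has width at least $K/2$.
\item After rounding, every exposed union has $r=2$, $|J|\le3$ and $K-1\le d\le K$.
\item If the merge is loose, all exposed unions are harmless. If not, then before rounding all unions have $r\le3$, and those with $r=3$ have $d\ge K$.
\end{enumerate}
\end{lemma}
\begin{proof}
All unions are valid just before the sealing, so in types 1--7 every unsafe union contains a triple. In types 0--7 with $r(U)\ge1$, the bounds below show that every partition of $U$ into unions $N_i$ satisfies
\begin{equation}\label{eq:star}
\textstyle\sum_i(r(N_i)-1)\le r(U)-1
\end{equation}
after rounding (in type 5, at the sealing). By \eqref{eq:width} and integrality, this gives (i).

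\emph{Type 0.} An unsafe union has $J=J(U)$ and $r=r(U)=2$, so it is not exposed. If $r(U)=0$, then (i) is (I2).

\emph{Type 1.} By \eqref{eq:N}, proper unions have $r\le2$, and $A$ is the only exposed one.

\emph{Types 2 and 3.} All unions have $x(J)<3$, so $r\le2$. In type 3, a union whose only triple is $B$ is safe after rounding. Since $m(U)=K+1$, an exposed union has just the two remaining edges of $A$ and gained no fixed edge. By \eqref{eq:N} it is $A$.

\emph{Type 4.} A union with one triple has $r\le2$ and is harmless by \eqref{eq:guard}. Its fractional edges are two edges of total value $2-h$, and possibly the edge at $W$. If it has all three and is exposed, then $r(U)=3$ and the edge at $W$ has value $2h-1$, so (ii) holds. A proper union with both triples has $r\le r(U)-1$ and $|J|\ge4$, so it is not exposed.

\emph{Type 5.} A union whose only triple is $A$ or $B$ has $r\le2$ and is harmless. Its two remaining edges keep total value at least $1$, because $C$ and $U$ are tight. A union whose only triple is $C$ is safe or equals $C$. A union $N$ with two triples had $d(N)=K+s$ just before the sealing, for an integer $s\ge1$. So it had $r\le3$, and $r\le2$ if its triples are $A,B$. Comparing edges, the value of $\delta(N)$ exceeds that of $\delta(U)$ by at least $s-1$ under every assignment. Thus unions with two or three triples dominate $U$ and are not exposed. If $C$ is unsafe at the merge, at least two edges of $D$ are fixed. Then $r(U)\le3$, and all unions avoiding $C$ and containing $A\cup B$ are safe.

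\emph{Type 6.} Before rounding, a union whose triples are $A,C$ has $r\le3$, because it is not tight. All other proper unions have $r\le2$, because $h_1,h_2>1/2$. After rounding, all proper unions have $r\le2$, and those whose only triple is $B$ are safe. If no edge is deleted, no union is exposed. If $h_2$ is deleted, an exposed union is $C$, with $d=K-h_2$, or has triples $A,B$, with $d=K+1/2-h_1$. The case of $h_1$ is symmetric.

\emph{Type 7.} A union with one or two triples gains a fixed edge. So those with one triple become safe. One with two triples becomes safe unless it had $r=3$. In that case the edge between its triples had value at most $1/2$, which forces $r(U)=2$. If it stays unsafe, it has $r=2$ and two fractional edges of total value more than $1$. Proper unions with three triples are safe by \eqref{eq:N}.

\emph{Type 8.} By \eqref{eq:N}, a union other than $A,B,U$ is safe, or has $J=J(U)$ and $r<r(U)$. So only $A$ and $B$ can be exposed. If $A$ is unsafe after rounding, then $h$ was its inner edge and was deleted. With $a+a'=1+h$ this gives (ii), and $r(U)\le r(B)+1\le3$ gives (iii).

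For (i), take a side $N\subseteq U\sm B$. At the sealing, the $x$-value between the sides was $(d(N)+d(U\sm N)-K)/2\ge d(N)/2$. If $A\not\subseteq N$, this value is an integer, and so at least $K/2$. If $A\subseteq N$, it is half an odd integer, and so at least $K/2+1/2$. In the latter case the width was at least $K/2$ if $h$ is inner. It was at least $K/2-1$ if $a,a'$ are inner, and one of these two edges is fixed by now.
\end{proof}

\begin{lemma}[Subsets at a Merge]\label{lem:subsets}
When $U$ is merged, every unsafe $X\subseteq U$ lies inside a piece or dominates a union. This holds both before and after rounding. After rounding, $U$ is solid and its exposed subsets have $r=2$, $|J|\le3$ and $d\le K$.
\end{lemma}
\begin{proof}
An unsafe $X$ splits at most one piece $Q$. By Lemma~\ref{lem:solid}(d), it suffices to show that $X$ does not straddle $Q$ in a narrow split. A piece with a narrow split waits or is in $\cL$, so it has $|J(Q)|=3$ and $r(Q)=1$. Then the type is 0 or 8, and all unions have $r\le2$. So $X$ would be safe by Lemma~\ref{lem:solid}(c).

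Solidity follows from Lemma~\ref{lem:unions}(i). Let $X$ be exposed after rounding. If it lies inside a piece, use \eqref{eq:small} and the fact that each piece now has $x(J)\le2$. Otherwise the union $X^*$ that it dominates is exposed too. Then $2\le r(X)\le r(X^*)=2$, so $J(X)=J(X^*)$, and Lemma~\ref{lem:unions}(ii) applies.
\end{proof}

\subsection{Running Time and Connectivity}

\begin{lemma}[Invariants and Marginals]\label{lem:inv}
Algorithm~\ref{alg} maintains (I1)--(I3) and runs in polynomial time. At all times $\E{z_e}=x_e$ for every fractional edge $e$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:subsets} gives (I3) at a merge, and Lemma~\ref{lem:solid}(a) preserves it afterwards. At an opening, $Q_1$ and $Q_2$ are valid and satisfy (I3) by construction. Let $Y$ be a union avoiding $Q$. Since $x(L)\le K/2$, the set $Y\cup Q_1$ has no smaller $d$ and no larger $r$ than $Y$. The same holds for $Y\cup Q_2$ compared with $Y\cup Q$. So (I1) survives, and the bundle $vu'$ preserves (I2).

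The walk preserves the invariants by design, except possibly when $J(U)$ has just become empty. Suppose a split then violates (I2). As before, its sides have $d\ge K-1$ and an even difference, so both have $d<K$. Hence both were safe before the move, when $r(U)\ge1$. By \eqref{eq:width} the width is at least $K/2$, a contradiction.

The walk and the rounding preserve means. For a reserved edge $h$, the quantity $2-x(D)/2$ is a martingale that starts at the value of $h$. So $\E{z_h}=\E y$ equals that value. The edge $a$ used to decide $h$ can only be reserved later than $h$, so the claim on marginals follows by backward induction.

An opening adds one block and undoes a merge that removed at least one. So there are at most $n$ blocks, and $|\cL|\le2n$. Consider a period in which the number of fractional edges does not fall. A set added to $\cL$ is unsafe or contains at least four ends, so it is not released in this period. Hence the period has $O(n)$ releases. In turn it has $O(n)$ openings, merges, sealings and additions to $\cL$. Every move of the walk removes a fractional edge, ends a wait, or reaches a constraint. In the last case we keep the same $\xi$, so that the next Walk step adds a set or removes a fractional edge. This bounds the number of steps by a polynomial.

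To separate the constraints of (I1), contract the pieces and the outside of $U$. A cut of value below $K-1$ is violated. If there is none, Fact~\ref{fact:cuts} lists the cuts of value at most $K$. Checking (I2) is a minimum cut problem. So the step lengths can be computed by the ellipsoid method, and each step adds polynomially many bits. Fact~\ref{fact:cuts} also finds seams, narrow splits and, by the next lemma, deficient sets. Parallel fixed edges are stored with their multiplicities.
\end{proof}

\begin{lemma}[Connectivity of the Output]\label{lem:conn}
At all times, every cut of $H$ has $z$-value at least $K-2$. If a deficient set straddles a block $Q$, it induces a seam, the $z$-value between the sides is $K/2$, and each side has boundary of $z$-value at least $K/2$. In particular, each side $N$ has $z(N)\le z(Q)$. The output of Algorithm~\ref{alg} is $(K-1)$-edge connected.
\end{lemma}
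\begin{proof}
We prove the first two claims by backward induction. The bound on the boundaries follows from the first claim, since otherwise moving a side would give a cut below $K-2$.

At the end $\cL$ is empty, all unions of blocks are safe, and no block has a narrow split. By Lemma~\ref{lem:solid}(d), every unsafe set lies inside a block, and there \eqref{eq:small} applies.

Undo an opening of $Q$. Subsets of $Q$ have $r\le2$. If $X$ straddles $Q$, apply Lemma~\ref{lem:solid}(d), or replace a narrow split by its copy. This gives a cut of the new graph of no larger $z$-value. Its value is smaller unless the $z$-value between the sides was $K/2$.

Undo a merge of $U$, and let a deficient $X$ straddle a piece $Q$. If $X\not\subseteq U$, then $\delta(X)$ has $z$-value $K/2$ inside $U$, and hence inside $Q$. If $X\subseteq U$, the proof of Lemma~\ref{lem:subsets} shows that the split is not narrow, and Lemma~\ref{lem:solid}(d) applies.

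Finally, a deficient set $X$ of $G$ remains a union of blocks, with the same cut, until it splits a merged set. This must happen, since all unions of blocks are safe at the end. The bundles created by Open do not cross $X$ up to that time. So its repair edge is an edge of $G$ in $\delta(X)$.
\end{proof}

\section{Cost of the Repair and Proof of Main Theorem}

\subsection{The Risk to a Bundle}

Put $\psi(X)=(K+1-d(X))/3$. Put $\varphi(X)=\min\{1,x(J(X))/r(X)\}$ if $r(X)\ge1$, and $\varphi(X)=1$ otherwise. The function $\varphi(X)$ is concave in $x$. It does not increase when an edge of value $1$ is fixed or an edge is reserved. So a minimum of such functions is a supermartingale.

A \emph{pair} is a set with $r=2$ and $|J|\le2$. A set with $r=2$ is deficient only if its largest fractional edge ends at $0$. Hence
\begin{equation}\label{eq:fail}
\P{X\text{ is deficient}}\le
\begin{cases}
\psi(X)&\text{if $r(X)=2$ and $|J(X)|\le3$,}\\
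1-\varphi(X)&\text{if $X$ is a pair.}
\end{cases}
\end{equation}

\begin{definition}[$\cE(P)$, $\Phi(P)$]
Let $P$ be a bundle inside a block $Q$. A \emph{$P$-set} is a subset of $Q$ whose cut contains $P$. It is \emph{dangerous} if it is exposed, has $|J|=3$ and is not harmless. Let $\cE(P)$ be the event that $P$ lies in the cut of a deficient set of the current graph, other than a current pair inside $Q$. With $X$ ranging over $P$-sets, and an empty minimum equal to $1$, let
\[
\Phi(P)=\frac13\min_X\varphi(X)+\sum_{X\text{ dangerous}}(1-\varphi(X)).
\]
We call $P$ \emph{threatened} if $Q\subseteq U\sm B$ for a currently sealed $U$ of type 8, and at the sealing some $X\subseteq U\sm B$ had $P\subseteq\delta(X)$, $r(X)=2$ and $J(X)=J(A)$.
\end{definition}

\begin{lemma}[Potential of a Seam]\label{lem:psi}
Let $P$ be a seam of a block $Q$ with sides $X,X'$, where $X'$ is safe, $r(X)\le2$ and $|J(X)|\le3$. Suppose that $Q$ is tight or $d(X)\le K\le d(X')$. Then
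\[
\Phi(P)+\mathbf 1[X\text{ is a pair}]\cdot\P{X\text{ is deficient}}\le\psi(X).
\]
If $X$ is dangerous, then $\Phi(P)=\psi(X)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:solid}(b), only the two sides matter. If $d(X)>K$, then $\varphi(X)=1$ and $d(X')=2K-d(X)<K$. So $r(X')=1$ and $\varphi(X')=3\psi(X)$.

If $d(X)\le K$, then $\varphi(X')=1$. For safe $X$ we get $\Phi(P)\le1/3\le\psi(X)$. For $r(X)=2$ we have $\varphi(X)=1-(K-d(X))/2$, so $\varphi(X)/3+1-\varphi(X)=\psi(X)$. Now use \eqref{eq:fail}.
\end{proof}

The next lemma carries out the idea from the overview. It bounds the risk to a bundle over the whole remaining run, however many triples are given up.

\begin{lemma}[Risk to a Bundle]\label{lem:bundle}
Let $P$ be a bundle inside a block $Q$. Suppose that $P$ is not threatened, and that $P$ is a seam or has no dangerous $P$-set. Then $\P{\cE(P)}\le\Phi(P)$.
\end{lemma}
\begin{proof}
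We use backward induction on the steps. At the end, every deficient set is a pair inside a block, so $\cE(P)$ does not occur. Whenever the lemma holds just after a merge, it has the following consequence for the new block.
\begin{equation}\label{eq:one}
\parbox{0.88\textwidth}{Let $X$ be a $P$-set with $r(X)\in\{1,2\}$, $|J(X)|\le3$ and $d(X)\le K+1$, and let all other $P$-sets be safe. Then $P$ lies in a deficient cut with probability at most $\psi(X)$.}
\end{equation}
Indeed, if $P$ is a seam, then $X$ is a side and Lemma~\ref{lem:psi} applies. If not, Lemma~\ref{lem:conn} shows that only $X$ can be deficient, and \eqref{eq:fail} applies.

A deficient set whose cut contains $P$ splits no block other than $Q$. So openings and merges that do not involve $Q$ change nothing. Neither do releases, additions to $\cL$, or sealings other than those treated below.

\medskip\noindent\emph{Walk.} Suppose no $P$-set is dangerous. Then none becomes dangerous, and $\Phi(P)$ does not increase in expectation. Also, any $P$-set that becomes a pair is harmless. For valid $Q$, this is because such a set was exposed, by Lemma~\ref{lem:solid}(a). If $Q$ is a triple that was removed from $\cL$ at a sealing, all unsafe $P$-sets are pairs already, since $P$ is not threatened.

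Suppose $X$ is dangerous. Then $P$ is a seam with side $X$. If $Q\in\cL$, its merge was not loose, since the exposed sets of a loose merge are pairs or harmless. So $r(Q)\le3$ and the other side is safe. If $Q\notin\cL$, then $m(Q)=K+2$, the seam is narrow, and $Q$ waits with $L$ equal to the boundary of $X$. In both cases Lemma~\ref{lem:psi} applies before and after the step, with equality before it. Since $\psi(X)$ keeps its mean, the bound follows.

\medskip\noindent\emph{Reserving an edge of $Q$.} Here $Q$ is a triple and has no dangerous subset. The potential does not increase, and new pairs are harmless by \eqref{eq:guard}.

\medskip\noindent\emph{Opening $Q$.} If $\cE(P)$ can occur, then $P$ is a seam with a copy $P'$. For a deficient set that straddles $Q$ this is Lemma~\ref{lem:conn}. A deficient set inside $Q$ that is not a pair is dangerous, so it is a side of a narrow seam. In both cases $\cE(P)$ implies $\cE(P')$.

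One side of $P$ has boundary value at most $K/2$, and has the same $r$ and $J$ as a $P'$-set. The other side has $d\ge K$, because $d(Q)\ge K$. The new blocks have $m=K+1$, so they have no dangerous subsets. Thus $\Phi(P')\le\Phi(P)$.

\medskip\noindent\emph{Merging $Q$ into $U$.} Suppose first that in every outcome of the rounding, each exposed $P$-set of $U$ is harmless or was already a pair inside $Q$. Then the new potential is $\frac13\min\varphi$ over a larger family of sets, and the bound follows. This covers loose merges, by Lemmas~\ref{lem:unions}(iii) and~\ref{lem:subsets}, since their pieces have $|J|\le2$.

Otherwise let $X$ be an exception in some outcome. By the same lemmas, before rounding all subsets of $U$ have $r\le3$, and those with $r=3$ have $d\ge K$. By \eqref{eq:sd}, $X$ is the only unsafe subset of $U$ whose cut contains $P$. In the exceptional outcome it has $r=2$, $|J|\le3$ and $d\le K$. Two outcomes differ by at most one in the number of fixed edges of $\delta(X)$, and $r(X)=3$ is excluded by Lemma~\ref{lem:subsets}. So \eqref{eq:one} applies in every outcome. Since $\psi(X)$ keeps its mean, it remains to show that $\Phi(P)\ge\psi(X)$ before rounding.

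If $d(X)\ge K$, take any $P$-set $S\ne X$ of $Q$ with $r(S)\ge1$. Then $r(S)=1$ and $r(S\sd X)=3$. So \eqref{eq:sd} gives $d(S)+d(X)\ge2K$, that is, $\varphi(S)\ge3\psi(X)$. All other $P$-sets have $\varphi=1\ge3\psi(X)$.

If $d(X)<K$, we claim that $X\subseteq Q$. Otherwise $X$ dominates a union that is neither valid nor harmless. This can only be $A$ in type 8, with $r(A)=2$. By the proof of Lemma~\ref{lem:solid}(d), $J(X)=J(A)$ and at least $K/2$ fixed edges join $A$ to $Q$. If $Q\ne B$, then $P$ is threatened. If $Q=B$, then $d(A\cup B)\le K-1$ at the sealing, although $A\cup B$ was valid with $J=J(U)$. This proves the claim.

Now $X$ is not a pair, so $|J(X)|=3$. As $P$ is not threatened, $Q$ is valid, so $X$ is exposed in $Q$ and is dangerous. By \eqref{eq:sd} and \eqref{eq:small}, all other $P$-sets of $Q$ have $r\le0$. Hence $\Phi(P)=\varphi(X)/3+1-\varphi(X)=\psi(X)$.

\medskip\noindent\emph{A sealing that makes $P$ threatened.} Let $X$ be the set in the definition and let $Z=U\sm B$. All subsets of $Z$ have $r\le2$, by \eqref{eq:small} and Lemma~\ref{lem:solid}(d). So by \eqref{eq:sd}, every other subset of $Z$ whose cut contains $P$ has $r\le0$. Thus $\Phi(P)=1/3=\psi(X)$. Since $\psi(X)=\psi(A)$ is a nonnegative martingale, it suffices to bound the probability by $\psi(X)$ just after $U$ is merged.

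Suppose no inner edge of $A$ has been fixed by then. Then $h$ was inner, $r(X)\in\{1,2\}$, and $r(U)=r(B)+r(X)-1\le r(X)+1$. So all subsets of $U$ have $r\le r(X)+1$. By \eqref{eq:sd} all other $P$-sets are safe, and \eqref{eq:one} applies.

Suppose instead that an inner edge has been fixed. We show that no deficient $Y$ has $P\subseteq\delta(Y)$. Such a $Y$ does not lie in $Z$, because $X$ is safe, and it does not split $B$. So either $B\subseteq Y\subseteq U$, or $P$ is a seam of $U$. Let $Y'=Y$ in the first case, and let $Y'$ be the side containing $B$ in the second.

The three original ends in $A$ lie all inside or all outside $Y'$. For $Q\ne A$ this holds because $Y$ does not split $A$. For $Q=A$, the set $Y$ induces the seam $P$ on $A$, and $X$ is one of its sides by Lemma~\ref{lem:solid}(b) and (c).

So at the sealing, $J(Y')$ and $J(Y'\sd X)$ were $J(B)$ and $J(U)$ in some order, and $x(J(Y')\cap J(X))\ge1/2$. The set $Y'\sd X$ was valid by Lemma~\ref{lem:solid}(d), so it had $d\ge K$. By \eqref{eq:sd}, $d(Y')\ge K+1$ at that time. Hence $z(Y')>z(B)$ if $Y'$ avoids the three ends, and $z(Y')>z(U)$ if it contains them. In the first case above, $Y=Y'$ is therefore not deficient. In the second, $Y'$ contains the three ends, because the newly fixed edge is not in $P$. Then $z(Y')>z(U)$ contradicts Lemma~\ref{lem:conn}.
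\end{proof}

\subsection{Paying for One Merge}

Fix a merged set $U$. From now on, splits of $U$ are splits into unions. Let $\mathrm{mst}(U)$ be the cost of a cheapest spanning tree on the pieces, using edges of $E_U$. Call a family of splits \emph{independent} if no two cross and $U$ cannot be partitioned into three or more of their sides.

\begin{lemma}[Prices]\label{lem:hall}
The prices of an independent family add up to at most $\mathrm{mst}(U)$.
\end{lemma}
\begin{proof}
Any $j$ of the splits can be represented by the edges of a tree, with the pieces placed at its nodes. An empty node would have degree at least three, and its branches would form a forbidden partition. So the $j$ splits divide the pieces into $j+1$ classes. A spanning tree therefore has at least $j$ edges that cross one of these splits. By Hall's theorem, we can assign to the splits distinct tree edges that cross them.
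\end{proof}

\begin{lemma}[Expected Payment of a Merge]\label{lem:level}
Given the state at which $E_U$ is defined, the expected cost of the repair edges chosen for $U$ is at most $\mathrm{mst}(U)/3$.
\end{lemma}
\begin{proof}
Just after the merge, let $q(\sigma)$ be the probability that a deficient set induces the split $\sigma$. Call $\sigma$ \emph{live} if $q(\sigma)>0$. Call a side \emph{heavy} if it has at least $K/2$ boundary edges, and \emph{risky} if it is not harmless. Risky sides are unsafe. By Lemma~\ref{lem:conn}, a live split has a risky side or is a seam with two heavy sides.

Suppose a side $X$ is deficient but not exposed. Then $z(X)=z(U)=K-2$ by Lemma~\ref{lem:solid}(a), so the other side is heavy. Also $\P{U\text{ is deficient}}\le1/3$ by \eqref{eq:fail}, because $U$ stays tight until $|J(U)|\le3$. Combining this with Lemma~\ref{lem:bundle} for seams, we obtain
\begin{equation}\label{eq:third}
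q(\sigma)\le1/3\quad\text{if $\sigma$ has no exposed risky side.}
\end{equation}
From \eqref{eq:fail}, and from \eqref{eq:one} for seams, we obtain
\begin{equation}\label{eq:qpsi}
q(\{X,X'\})\le\psi(X)\quad\text{if $X'$ is safe, $r(X)\in\{1,2\}$, $|J(X)|\le3$ and $d(X)\le K+1$.}
\end{equation}
If a side is exposed and risky, then $r(U)\le3$, so the other side is safe by \eqref{eq:width}. Hence $q\le2/3$ for all splits, by Lemma~\ref{lem:unions}(ii).

\medskip\noindent\emph{In types 0--7, live splits do not cross.} By \eqref{eq:star}, the values $r$ of four corners add up to at most $r(U)+3$. (In type 5 we use the values at the sealing. In type 0 with $r(U)=0$, all unions are safe and the sum is at most $4$.) For two crossing seams, counting edges shows that this sum is at least $r(U)+K$. For a seam $\{N,N'\}$ crossing a split with an unsafe side $X$, apply \eqref{eq:super} to $X,N$ and to $X,N'$. The sum is then at least $2r(X)+r(U)$. Both cases are impossible.

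It remains to consider crossing splits with risky sides $X,Y$. Outside types 4 and 5, proper unions have $r\le2$. So by \eqref{eq:super}, the disjoint unions $X\sm Y$, $Y\sm X$ and $X\cap Y$ are all unsafe. The proof of Lemma~\ref{lem:unions} shows that three such unions do not exist. In type 4, both $X$ and $Y$ contain $A\cup B$, so both differences are safe, contradicting \eqref{eq:super}.

In type 5, each of $X,Y$ has exactly two triples, and has $s=1$ in the notation of that proof. Both differences are unsafe by \eqref{eq:super}, so they are triples by \eqref{eq:N}. Neither is $C$, because $C$ and a union with triples $A,B$ are not both unsafe. So we may take $X\sm Y=A$ and $Y\sm X=B$. Just before the sealing, $d(X\cap Y)+d(X\cup Y)\le2(K+1)-2h=2K+1$, while $d(X\cup Y)\ge K+1$. So $X\cap Y$ was tight and equals $C$. But $d(A\cup C)$ was even, contradicting $s=1$.

\medskip\noindent\emph{Types 0--5, and type 7 when no union had $r=3$.} At most one union $T$ can be exposed and risky. It is $A$ in types 1--3, and $C$ in type 5 if $C$ is unsafe. If there is such a $T$, add $\{T,U\sm T\}$ to the family of live splits, whatever the outcome of the rounding. It crosses no split, since $T$ is a piece. By \eqref{eq:qpsi} its $q$ has mean at most $\E{\psi(T)}=1/3$. All other splits have $q\le1/3$ by \eqref{eq:third}. By Lemma~\ref{lem:hall}, it suffices to show that the family is independent in every outcome.

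Suppose three or more sides partition $U$. Each is heavy, risky or equal to $T$. Any two sets that are risky or equal to $T$ intersect, by the proof of Lemma~\ref{lem:unions}. So at most one part is not heavy. That part has at least three fractional boundary edges, unless it is $A$ in type 2 or 3, where it has two. The parts therefore have at least $K+3$ boundary edges in total, or at least $K+2$ in types 2 and 3. But $m(U)\le K+2$, and $m(U)=K+1$ in types 2 and 3.

\medskip
In the next two cases we show that no split is live with probability at least $1/2$, and that the live splits are always independent. Since $q\le2/3$, this suffices. By \eqref{eq:N} and Lemma~\ref{lem:conn}, both sides of a live split contain a triple. So a live split \emph{isolates} one triple from the other two. A forbidden partition needs each of the three triples to be isolated by a live split.

\medskip\noindent\emph{Type 6.} Before rounding, \eqref{eq:width} shows that a split isolating $A$ or $C$ has width at least $K/2$, and that one isolating $B$ has width at least $K/2-1$. If $h_1$ is fixed, a split isolating $A$ has two safe sides and width more than $K/2$, so it is not live. The same holds for $h_2$ and $C$. One of the two edges is always fixed, so the live splits are independent. Both are fixed with probability $1/2$, and then the splits isolating $B$ are not live either.

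\medskip\noindent\emph{Type 7 when a union $Y$ had $r=3$.} Say its triples are $A,B$. The edge between them had value at most $1/2$, and $r(U)=2$. Before rounding, a union $N$ containing $C$ and exactly one of $A,B$ had $r(N)\le r(Y\cap N)+r(Y\cup N)-3\le1$. So splits isolating $A$ or $B$ had width at least $K/2$. After rounding they are wider and have safe sides, so they are not live. Splits isolating $C$ had width at least $K/2-1$. With probability at least $1/2$ the edge between $A$ and $B$ is deleted. Then these splits gain two edges and are not live either.

\medskip\noindent\emph{Type 8.} Here $W\ne\emptyset$, since $d(A\cup B)$ was odd at the sealing. So $\sigma_A=\{A,U\sm A\}$ and $\sigma_B=\{B,U\sm B\}$ form an independent family. We claim that no other split is live.

Let $N\subseteq U\sm B$ be a side of another split. By \eqref{eq:N}, $N$ is safe. Also $z(U\sm N)\ge z(U)+1$ if $A\not\subseteq N$, and $z(U\sm N)\ge z(B)+1$ if $A\subseteq N$. So neither side is deficient. If a deficient set straddles $U$ in this split, then $z(U\sm N)\le z(U)$. This forces $A\subseteq N$ and $z(U)\ge z(B)+1$. The last inequality holds only when exactly two of $h,a,a'$ are chosen, and then it is an equality. So $z(U\sm N)=z(U)$ and $z(N)=K$. Hence $r(N)=2$ at the sealing, contradicting \eqref{eq:N}.

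Both $U\sm A$ and $U\sm B$ are safe at the merge, by \eqref{eq:N}. If $a,a'$ are inner, then $A$ becomes safe and \eqref{eq:third} applies to $\sigma_A$. Suppose $h$ is inner. If it is fixed, then $\sigma_A$ has safe sides and width more than $K/2$, so $q(\sigma_A)=0$. If not, \eqref{eq:qpsi} applies. In both cases $q(\sigma_A)\le\psi(A)$, which has mean $1/3$.

If $B$ is safe in every outcome of the rounding, then \eqref{eq:third} applies to $\sigma_B$. Otherwise $B$ is a triple with at most one inner edge just before rounding. Then \eqref{eq:qpsi} gives $q(\sigma_B)\le\psi(B)$, which also has mean $1/3$. Lemma~\ref{lem:hall} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Lemmas~\ref{lem:inv} and~\ref{lem:conn}, Algorithm~\ref{alg} runs in polynomial time, its output is $(K-1)$-edge connected, and $\E{c(z)}=c(x)$.

Let $x^U$ be the restriction of the current vector to $E_U$ at the time $E_U$ is defined. At that time $U$ is tight and its unions are valid. So a partition into $p\ge2$ unions has $x^U$-value at least
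\[
\frac{(K-1)p-K}2\ \ge\ \frac{K-2}2\,(p-1)
\]
between its parts. By Fact~\ref{fact:poly}, $\mathrm{mst}(U)\le\frac2{K-2}c(x^U)$. Each edge belongs to at most one set $E_U$, and its value is a nonnegative martingale until then. The edges created by Open cost nothing. Hence $\E{\sum_Uc(x^U)}\le c(x)$, and Lemma~\ref{lem:level} gives $\E{c(F)}\le\frac2{3(K-2)}c(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be an optimal solution of \eqref{lp}. If $k$ is odd, apply Theorem~\ref{thm:round} to $\frac{k+1}kx$ with $K=k+1$. The result is $k$-edge connected, and its expected cost divided by $c(x)$ is at most
\[
\frac{k+1}k\Big(1+\frac2{3(k-1)}\Big)=1+\frac{5k-1}{3k(k-1)}\le1+\frac5{3(k-1)}.
\]
If $k$ is even, apply Theorem~\ref{thm:round} to $x$ with $K=k$. As in Wolsey's analysis of Christofides' algorithm \cite{Wol80}, add a cheapest join on the vertices of odd degree. By Fact~\ref{fact:poly} it costs at most $c(x)/k$. Every cut is now even and has at least $k-1$ edges, so it has at least $k$. The ratio is at most $1+\frac1k+\frac2{3(k-2)}\le1+\frac5{3(k-1)}$.
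\end{proof}

\section{Conclusion}

For odd $k$, the integrality gap of \eqref{lp} is at least $1+1/k$. On a cycle with unit costs, the LP puts $k/2$ on each edge, whereas an integral solution needs $(k+1)/2$ copies of every edge but one. So for large odd $k$, the coefficient of $1/k$ in the gap lies between $1$ and $5/3+o(1)$. The previous upper bound was $3$.

Conjecture~\ref{conj} remains open. The term $\frac2{3(K-2)}$ in Theorem~\ref{thm:round} is all that separates our bound from it: without that term, the proof above would give $1+1/k$ for both parities. We also make no claim for $k\le10$, since the step Open uses $K\ge12$.

\end{document}
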